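# Non-directed polymers in heavy-tail random environment: the wandering exponent beyond α = d

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a simple random walk on $\mathbb Z^d$, $d\ge2$, weighted by $\exp(\beta\sum_{x\in\mathcal R_N}(\omega_x-h))$, where $\mathcal R_N$ is its range and the i.i.d. variables $\omega_x$ have tail exponent $\alpha$. Berger, Torri and Wei solved the case $\alpha<d$. For fixed $\beta$, they conjectured that the wandering exponent equals $\alpha/(2\alpha-d)$ on an interval above $d$. For every $\beta>0$ and $h\le\mathbb E[\omega_0]$, we prove matching upper and lower bounds which give
$$\xi=1-\frac{d-1}{d+1}\Big(1-\frac d\alpha\Big)+o(\alpha-d)\qquad\text{as }\alpha\downarrow d .$$
The conjecture is therefore false in every dimension $d\ge 2$, and so is the scaling relation $\chi=2\xi-1$. The proof shows that, as larger weights are added, the effective cost of a displacement evolves by the affine normal flow.

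## 1. Introduction

### 1.1. The non-directed polymer model

Let $S$ be a simple symmetric random walk on $\mathbb Z^d$, $d\ge2$, with law $\mathbf P$ and range $\mathcal R_N=\{S_0,\dots,S_N\}$. Let $(\omega_x)_{x\in\mathbb Z^d}$ be i.i.d. non-negative variables with law $\mathbb P$ and mean $\mu$. For $\beta>0$ and $h\in\mathbb R$, the polymer measure is
$$\frac{\mathrm d\mathbf P^{\omega,h}_{N,\beta}}{\mathrm d\mathbf P}=\frac1{Z_N}\exp\Big(\beta\sum_{x\in\mathcal R_N}(\omega_x-h)\Big).$$
We study $D_N=\max_{n\le N}|S_n|\approx N^\xi$, and the order $N^\chi$ of the fluctuations of $\log Z_N$.

We assume that $\mathbb P(\omega_0>t)\sim t^{-\alpha}$. Since $\alpha$ will vary, we fix a non-increasing function $\varrho$ tending to $0$ and require
$$|t^\alpha\,\mathbb P(\omega_0>t)-1|\le\varrho(t)\qquad (t\ge1).\tag{1.1}$$
For Pareto laws one can take $\varrho=0$.

The model was introduced by Huang [H]. Berger, Torri and Wei [BTW] established its phase diagram for $\alpha<d$. In particular, they proved that $\xi=1$ when $\beta$ is fixed. For fixed $\beta$ and $\alpha>d$, they conjectured [BTW, §2.5.4] that
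$$\xi=\frac{\alpha}{2\alpha-d}\qquad\text{for all }\alpha\text{ in an interval }(d,\alpha_c).\tag{1.2}$$

### 1.2. Heuristics for the wandering exponent

Throughout the paper,
$$\varepsilon=1-\frac d\alpha,\qquad p=\frac{2d}{d+1}\in\big[\tfrac43,2\big).$$
Weights of size $r^{1-\varepsilon}$ lie at distance about $r$ from each other; call them weights of scale $r$. The Flory balance $r^2/N=r^{1-\varepsilon}$ gives (1.2). It presumes that a displacement costs what it costs for the free walk. When $\alpha>d$, the smaller weights change this cost at every scale.

Charge a price $\lambda$ per step, and let $\tau(r)$ be the cost per unit length when weights up to scale $r$ are available. Deflecting a path by a small angle $\theta$ costs $\tau\theta^2$ per unit length. It gains $r^{-\varepsilon}\theta^{(d-1)/d}$ from the weights of scale $r$. Optimizing over $\theta$ gives
$$\frac{\mathrm d(\tau^p)}{\mathrm d\log r}\approx-r^{-p\varepsilon}.$$
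The free energy per step is the value of $\lambda$ for which $\tau$ vanishes exactly at $r=\infty$. Weights beyond scale $r$ thus contribute about $r^{-p\varepsilon}$ per step. The balance becomes $Nr^{-p\varepsilon}=r^{1-\varepsilon}$, which suggests $\xi\approx1-(p-1)\varepsilon$ and $\chi\approx1-p\varepsilon$. The Flory argument amounts to replacing $p$ by $2$.

## 2. Main results

**Theorem 2.1.** *Fix $d\ge2$, $\beta>0$, $h_0\ge0$ and $\varrho$. For every $\kappa>0$ there is $\alpha_0>d$ such that the following holds for all $\alpha\in(d,\alpha_0)$, all laws satisfying (1.1), and all $h\in[-h_0,\mu]$. Set*
$$\xi_\pm=1-\Big(\frac{d-1}{d+1}\mp\kappa\Big)\varepsilon,\qquad\chi_+=1-\Big(\frac{2d}{d+1}-\kappa\Big)\varepsilon .$$

1. *As $N\to\infty$, $\ \mathbf P^{\omega,h}_{N,\beta}\big(N^{\xi_-}\le D_N\le N^{\xi_+}\big)\to1$ in $\mathbb P$-probability.*
2. *There are deterministic numbers $f_N$ such that $\mathbb P(|\log Z_N-f_N|\le N^{\chi_+})\to1$.*

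The theorem covers both $h=0$ and the centered case $h=\mu$.

**Corollary 2.2.** *For $\alpha>d$ close enough to $d$, Theorem 2.1 holds with*
$$\frac\alpha{2\alpha-d}<\xi_-<\xi_+<1\qquad\text{and}\qquad\chi_+<2\xi_--1 .$$
*The polymer is thus super-diffusive and sub-ballistic, and both (1.2) and the relation $\chi=2\xi-1$ fail.*

Indeed, $\alpha/(2\alpha-d)=1/(1+\varepsilon)$, and it suffices to take $\kappa=1/(4d)$.

### 2.1. Comparison with earlier work

The results of [BTW], and their extension to varying range penalties by Torri and Wei [TW], assume $\alpha<d$. In that range, finitely many weights dominate. The case $\alpha>d$ is described as largely open in [TW], and we know of no earlier determination of $\xi$ there for $d\geq 2$. Dimension one is treated in [BHTW].

The exponent $p$ is known from zero-temperature growth models. At the critical tail, Ganguly, Ginsburg and Nam [GGN] found a logarithmic correction with exponent $1/p$ in their lower bound for last-passage percolation. Baslingker, Spivak and Virág [BSV1, BSV2] determined the growth of passage times and greedy animals up to constants. Their tail integral corresponds to our flow time, and their scale-by-scale upper bound is close in spirit to Lemma 4.2(i). Those works estimate the total energy. Here we need its sensitivity to $\lambda$, which requires asymptotically sharp constants.

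We also borrow several general ideas. Lemma 3.1 is a fractional-moment version of the van den Berg–Kesten inequality [BK], and Lemma 3.2 is a variant of Maurey's property (τ) [M]. Section 5 is in the spirit of Alexander's method [Al]. The affine normal flow arises in a related way for convex hull peeling [CS].

### 2.2. Further comments and conjectures

We determine $\xi$ only to first order in $\alpha-d$, and we do not prove that the exponent exists for a given $\alpha$. Its value for larger $\alpha$ remains open. We expect the bound on $\chi$ to be sharp to first order, but do not prove it. The condition $h\le\mu$ is needed in Lemma 3.1: it makes the polymer self-repelling on average.

### 2.3. Organization of the rest of the paper

- Section 3 defines an upper and a lower bound on partition functions, each indexed by a convex body.
- Section 4 shows that both bodies follow the affine normal flow when weights are added.
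- Section 5 shows that bounds which agree up to a constant factor can be made to agree up to $1+O(\eta)$. This stops errors from accumulating.
- Section 6 iterates these steps and proves Theorem 2.1.
- The appendices contain the proofs of three auxiliary lemmas.

**Parameters.** Given $\kappa<1/3$, we choose in this order: $\ell$ large, $\vartheta$ small, $\eta$ small, $\Gamma$ large, and $\varepsilon$ small. We put
$$\delta=e^{-p\ell},\qquad J=\lceil1/\eta\rceil+1,\qquad\Lambda=\Gamma^{J-1}.$$
Constants $C_d,c_d$ depend only on $d$. Constants $C,c$ may also depend on $\beta,h_0,\varrho,\ell,\vartheta,\eta$, and from Section 4.3 onwards on $\Gamma$. Unless stated otherwise, they do not depend on $\varepsilon$.

## 3. Upper and lower bounds on partition functions

### 3.1. Some notation: marks and truncated environment

Let $\mathcal P$ be a Poisson process on $\mathbb R^d\times(0,\infty)$ with intensity $\mathrm dz\otimes d\,y^{-d-1}\mathrm dy$. We say that the point $(z,y)$ has *mark* $y$ and *sits at* the nearest site $[z]$. Let $Y_x^{(r)}$ be the largest mark at most $r$ sitting at $x$.

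We may take $\omega_x=\varphi(Y_x^{(\infty)})$ with $\varphi\ge0$ non-decreasing. By (1.1), $\varphi(y)/y^{1-\varepsilon}\to1$ uniformly in the law. Set
$$M(r)=\beta r^{1-\varepsilon},\qquad b(r)=\beta r^{-\varepsilon},\qquad\mathfrak c(r)=M(r)^{-1/2}.$$
All levels $r$ below are large. In particular, $\beta\varphi(y)/M(y)\in[1-\eta,1+\eta]$ for $y\ge r$.

A *potential of level $r$* is an integrable i.i.d. field $V$ in which $V_x$ depends only on the points of mark at most $r$ sitting at $x$. For $|a|\le1/4$ we use the potentials
$$V_r^a=u+a\,\frac{u^2}{M(r)}-\beta h,\qquad u=\beta\varphi(Y^{(r)}).$$
They are non-decreasing functions of $Y^{(r)}$. We have $\mathbb E[\omega_0;Y_0^{(\infty)}>r]\le C/M(r)$, $\mathbb E[u^2]\le C\log r$ and $h\le\mu$. Hence
$$\mathbb E[V_r^a]\ge-\mathfrak c(r).\tag{3.1}$$

For a set $\mathcal A$ of finite nearest-neighbor paths, let
$$Z_{V,\lambda}(\mathcal A)=\sum_{\gamma\in\mathcal A}(2d)^{-|\gamma|}e^{-\lambda|\gamma|+V(\gamma)},$$
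where $|\gamma|$ is the number of steps and $V(\gamma)$ is the sum of $V$ over the range of $\gamma$. We write $Z(B,B')$ for the sum over all paths from $B$ to $B'$. The next two lemmas are proved in Appendix A.

**Lemma 3.1.** *Let $\mathbb E[V]\ge-\mathfrak c$ with $\mathfrak c\ge0$, and let $s\in(0,1]$. If every path of $\mathcal A$ is a concatenation of paths from $\mathcal A_1,\dots,\mathcal A_n$, then*
$$\mathbb E\big[Z_{V,\lambda+\mathfrak c}(\mathcal A)^s\big]\le\prod_{i=1}^ne^{s\mathfrak c}\,\mathbb E\big[Z_{V,\lambda}(\mathcal A_i)^s\big].$$

**Lemma 3.2.** *Let $Z(U)=\sum_ic_ie^{U(S_i)}$, with $c_i>0$, finite sets $S_i$, and independent $U_x\in[0,1/s]$. Then*
$$\tfrac1s\log\mathbb E\big[Z(U-sU^2)^s\big]\le\mathbb E\log Z(U),\qquad\mathbb E\log Z(U-sU^2)\le-\tfrac1s\log\mathbb E\big[Z(U)^{-s}\big].$$

In particular, for any set of paths and any $s\le\eta^2/M(r)$,
$$\tfrac1s\log\mathbb E\big[Z_{V_r^{-2\eta^2}}^{\,s}\big]\le\mathbb E\log Z_{V_r^{-\eta^2}}\le-\tfrac1s\log\mathbb E\big[Z_{V_r^0}^{-s}\big].\tag{3.2}$$

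### 3.2. The upper bound

For a convex body $K$, let $H_K$ be its support function and $|K|=\max_{\theta\in K}|\theta|$. Let $\mathbb B$ be the unit ball. For $m\ge1$, we say that $(V,\lambda)$ satisfies $\mathrm{Up}(K,m)$ if, for all $x,y\in\mathbb R^d$,
$$\mathbb E\Big[Z_{V,\lambda}\big(B(x,m/|K|),B(y,m/|K|)\big)^{1/m}\Big]\le C_*\,e^{-H_K(y-x)/m}.$$
The constant $C_*=C_*(d)$ is fixed by the next proof. The property persists if $V$ decreases or $\lambda$ increases.

**Lemma 3.3.** *(i) Suppose that, for some $s\le1$, $\rho>0$ and $E\ge0$, and for all $x,y$,*
$$\tfrac1s\log\mathbb E\big[Z(B(x,\rho),B(y,\rho))^s\big]\le E-H_K(y-x).$$
*Then $\mathrm{Up}(K,m)$ holds for every $m\ge E+\rho|K|+\frac2s\log\big(2+\frac1{s\rho|K|}\big)$.*

*(ii) Suppose that $(V_i,\lambda_i)$ satisfies $\mathrm{Up}(K_i,m)$, and let $(t_i)$ be convex weights. Then $(\sum t_iV_i,\sum t_i\lambda_i)$ satisfies $\mathrm{Up}(K,m')$ whenever $K\subset\sum t_iK_i$ and $m'\ge C_d\,m\log(2+\max_i|K_i|/|K|)$.*

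*Proof.* (i) By Jensen's inequality we may decrease $s$. By covering balls and using $(\sum a_i)^s\le\sum a_i^s$, we may replace $\rho$ by $k\rho$ if we add $s^{-1}\log(C_dk^{2d})+2k\rho|K|$ to $E$.

Use these operations to reach $\rho|K|=1/s=2^{-j}m$, with $j$ as large as possible. This adds at most $C_dm$ to $E$. Then double $\rho$ and $1/s$ together $j$ times. The added terms form a geometric series, with sum at most $C_dm$.

(ii) Apply Hölder's inequality to the sum over paths and then to $\mathbb E$. Conclude by (i), with $\rho=m/\max_i|K_i|$. ∎

With a single index, (ii) allows us to increase $m$ and to shrink $K$. We will do so without comment.

### 3.3. The lower bound

Let $\Diamond(x,y)$ be the set of $z$ such that both $z-x$ and $y-z$ make an angle at most $\vartheta$ with $y-x$. Let $Z^\Diamond(x,y)$ be the sum over paths from $[x]$ to $[y]$ which stay within distance $d$ of $\Diamond(x,y)$ and visit $[y]$ only at their end.

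For a $1$-homogeneous function $H$, we say that $(V,\lambda)$ satisfies $\mathrm{Low}(H,m)$ if $V\le m$ and
$$\mathbb E\log Z^\Diamond_{V,\lambda}(x,y)\ge-H(y-x)-m\qquad\text{for all }x,y\in\mathbb R^d.$$
In case of ties, this is required for every choice of nearest sites. Following a single path along the segment shows that, for large $\lambda$ and $V\ge-\beta\mu$,
$$\log Z_{V,\lambda}^\Diamond(x,y)\ge-C_d\lambda(|y-x|+1).\tag{3.3}$$

Fix a unit vector $n$. Call a vector *forward* if its angle with $n$ is at most $\pi/2-2\vartheta$. A *link* from $z$ to $z'$ is one of the following.

- A *diamond*: the set of paths defining $Z^\Diamond(z,z')$, where $z'-z$ is forward.
- A *bridge*: for sites with $n\cdot z<n\cdot z'$, a set of paths from $z$ to $z'$ which visit $z'$ only at their end and stay in the slab $\{n\cdot z-1\le n\cdot w\le n\cdot z'+1\}$.

A *chain* is a succession of links whose bridges have disjoint slabs.

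A diamond lies within distance $d$ of two cones of half-angle $\pi/2-\vartheta$, one around $n$ with apex $z$ and one around $-n$ with apex $z'$. So, apart from $C$ sites, it meets neither the other links nor the slabs. Concatenation is injective because each link visits its endpoint only once.

Consequently, if $V\le m$ and $V'\ge V$, then $\log Z_{V',\lambda}$ of the concatenated paths is at least the *score*
$$\sum_{\text{links}}\big(\log Z_{V,\lambda}(\text{link})-Cm\big)+\sum_x(V'_x-V_x).$$
The last sum runs over any set of distinct junction sites, which we call *rewarded*.

**Lemma 3.4.** *Let $(V,\lambda)$ satisfy $\mathrm{Low}(H,m)$. Let $V'\ge V$, let $v$ be forward, and let $R\ge|v|$. Suppose that for every $z$ there is a possibly random chain from $z$ to $z+v$, contained in $B(z,R)$, with expected score at least $-q$. Suppose also that its slabs and rewarded sites lie in $\{n\cdot z<n\cdot w<n\cdot(z+v)\}$. Then, for all $x$ and $t\ge0$,*
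$$\mathbb E\log Z^\Diamond_{V',\lambda}(x,x+tv)\ge-tq-\frac{CR}{|v|}\,(H(v)-q)_+-Cm .$$

*Proof.* If $t|v|\le CR$, use $\mathrm{Low}(H,m)$. Otherwise, begin and end with a diamond of direction $v$ and of length between $C'R$ and $(C'+1)R$. Fill the middle with the given chains. For $C'=C'(\vartheta)$ large, all the resulting paths are counted in $Z^\Diamond(x,x+tv)$. Now add the scores. ∎

## 4. Adding weights: the affine normal flow

### 4.1. A directed variational problem

Write points of $\mathbb R^d$ as $(t,\mathbf y)\in\mathbb R\times\mathbb R^{d-1}$, and let $\mathrm{Ent}(t,\mathbf y)=|\mathbf y|^2/(2t)$ for $t>0$. Let $\Pi$ consist of the points $(z,w)\in\mathcal P$ with $w\in(1,\Lambda]$. The next lemma, proved in Appendix B, provides a single constant $g$ that serves for both bounds.

**Lemma 4.1.** *For $\Gamma$ large, there are $g\ge c_d$, $A\ge1$ and $t_0>0$, with $gt_0\in[\frac12\Lambda\Gamma^{1/2},\Lambda\Gamma^{1/2}]$, such that the following hold.*

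*(i) Let $F_A$ be the maximum of $\sum w_i-\sum\mathrm{Ent}(z_i-z_{i-1})$ over sequences going from $0$ to $(t_0,0)$ through points of $\Pi$, with all increments satisfying $t\ge1/A$ and $|\mathbf y|\le At$. Then $\mathbb E[F_A]\ge(1-\eta)gt_0$.*

*(ii) Let $P=\{(s,\mathbf u):-A\le s\le(1+\eta)g-|\mathbf u|^2/2\}$, and let*
$$X=\sup\sum_i\Big(\frac{w_i}{1+\eta}-H_P(z_i-z_{i-1})\Big).$$
*The supremum is over finite sequences of distinct points of $\Pi$, with $z_0=0$. Then $\mathbb E\exp\big(X/(\Lambda\Gamma^{1/4})\big)\le\Gamma^C$.*

### 4.2. One block of weights

Let $K$ be a smooth convex body with positive curvature, and let $e$ be a unit vector. Let $Q(e)$ be the Hessian of $H_K$ at $e$, restricted to $e^\perp$. Set
$$v_K(e)=(\det Q(e))^{-1/(d+1)}.$$

**Lemma 4.2.** *Let $\mathcal C$ be a $C^3$-compact family of such bodies, and let $K\in\sigma\mathcal C$ with $\sigma>0$. Let $b>0$, with $b/\sigma$ small enough depending on $\mathcal C,\eta,\Gamma$. Let $V$ be a potential of level $r$, and put $m=\Gamma^{-1/4}br$.*

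*(i) Let $W_x$ be the sum of $by$ over the points sitting at $x$ with mark $y\in(r,\Lambda r]$. Suppose that $\mathbb E[V]\ge0$, that $|K|\le m$, and that $(V,\lambda)$ satisfies $\mathrm{Up}(K,m)$. Then $(V+W,\lambda)$ satisfies $\mathrm{Up}(K',m')$ for all $m'\ge\Gamma^{1/2}\Lambda br$ and all $K'$ such that $|K'|\ge|K|/2$ and, on the unit sphere,*
$$H_{K'}\le H_K-(1+C_d\eta)\,g\,b^pv_K .$$

*(ii) Let $V\le V'\le3\Lambda br$. Suppose that $V'_{[z]}\ge V_{[z]}+(1-4\eta)by$ for every point $(z,y)$ with $y\in(r,\Lambda r]$. If $(V,\lambda)$ satisfies $\mathrm{Low}(H_K,m)$, then $(V',\lambda)$ satisfies $\mathrm{Low}(H',C\Gamma^{1/2}\Lambda br)$, where, on the unit sphere,*
$$H'=H_K-(1-C_d\eta)\,g\,b^pv_K .$$

*Proof.* Fix a unit vector $e$ and put $\theta_0=\nabla H_K(e)$. For $b'\in[b/2,2b]$, define
$$\nu=(b')^{p-1}v_K(e),\qquad\Phi(t,\mathbf y)=\frac t\nu\,e+\Big(\frac{b'}\nu\Big)^{1/2}Q(e)^{-1/2}\mathbf y ,$$
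where $\mathbb R^{d-1}$ is identified with $e^\perp$. The map $\Phi$ preserves volume. So $(z,w)\mapsto(x+r\Phi z,rw)$ sends a copy of $\Pi$ to the points with marks in $(r,\Lambda r]$. These points are independent of $V$.

As $b/\sigma\to0$, we have $\nu\to0$, and $\Phi$ maps any cone $\{|\mathbf y|\le A't\}$ into an arbitrarily thin cone around $e$. By Taylor's formula, uniformly on such a cone and in $e$ and $K$,
$$H_K(\Phi z)-\theta_0\cdot\Phi z=(1+o(1))\,b'\,\mathrm{Ent}(z).\tag{4.1}$$

**Proof of (i).** Given $x,y$, let $e$ be the direction of $y-x$. Take $b'=(1+\eta)^3b$ and $\theta=\theta_0-(1+2\eta)gb'\nu e$.

By (4.1), the support function of $\Phi^{\mathsf T}(K-\theta)/b'$ converges on $\{t>0\}$ to $(1+2\eta)gt+\mathrm{Ent}(t,\mathbf y)$. By convexity, the gradients converge too. This body therefore contains points close to $((1+2\eta)g-|\mathbf u|^2/2,\mathbf u)$, for $\mathbf u$ in any bounded set. Hence it eventually contains $P$, that is,
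$$H_K(\Phi z)-\theta\cdot\Phi z\ge b'H_P(z)\qquad\text{for all }z.\tag{4.2}$$

Let $s=1/m$, and let $Z$ be the partition function for $V+W$ between the two balls appearing in $\mathrm{Up}(K,m)$. List the new points collected by a path in order of first visit, and cut the path at them. We apply Lemma 3.1 conditionally on the new points, and then $\mathrm{Up}(K,m)$ to each piece. Rounding a point to its site costs a factor at most $e^{s\sqrt d|K|}\le C_d$. By (4.2),
$$\mathbb E[Z^s\mid\Pi]\le e^{-s\theta\cdot(y-x)}\sum_{n\ge0}\ \sum_{z_1,\dots,z_n}C_d^{n+1}\exp\Big(\Gamma^{1/4}\sum_{i=1}^n\big(w_i-(1+\eta)^3H_P(z_i-z_{i-1})\big)\Big).$$
We dropped the last increment, using $H_P\ge0$. The right side is at most $e^{-s\theta\cdot(y-x)}e^{2\Gamma^{1/4}X}\,\Sigma$, where
$$\Sigma=\sum_{n\ge0}\ \sum_{z_1,\dots,z_n}C_d^{n+1}\exp\Big(-\eta\Gamma^{1/4}\sum_i\big(w_i+H_P(z_i-z_{i-1})\big)\Big).$$
We have $w_i\ge1$ and $P\supset c_d\mathbb B$. Mecke's formula thus bounds $\mathbb E[\Sigma]$ by a geometric series, and $\mathbb E[\Sigma]\le C_d$ for large $\Gamma$.

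Now let $s'=1/(4\Lambda\Gamma^{1/4}br)$. Conditional Jensen, Cauchy–Schwarz and Lemma 4.1(ii) give
$$\mathbb E[Z^{s'}]\le\Gamma^Ce^{-s'\theta\cdot(y-x)}.$$
Since $\theta\cdot e\ge H_K(e)-(1+C_d\eta)gb^pv_K(e)$, Lemma 3.3(i) concludes.

**Proof of (ii).** Take $b'=(1-7\eta)b$, $n=e$ and $v=(rt_0/\nu)e$. From a starting point $z$, map the maximizer of $F_A$ by $z+r\Phi$, and join its successive points by diamonds. This is a chain from $z$ to $z+v$ inside $B(z,2|v|)$. Its junction sites are distinct, since their heights in direction $e$ differ by at least $r/(A\nu)-\sqrt d$.

Reward all the interior junctions. A point of mark $y$ brings at least $(1-4\eta)by-Cm\ge(1+\eta)b'y$, after paying for the additional link. By (4.1), the expected score is at least
$$-H_K(v)+(1+\eta)b'r\,\mathbb E[F_A]-Cm\ \ge\ -H_K(v)+(1-C_d\eta)\,br\,gt_0 .$$
Apply Lemma 3.4, using $|v|=rt_0/\nu$ and $gt_0\le\Lambda\Gamma^{1/2}$. ∎

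### 4.3. Many blocks of weights

We use the following theorem of Andrews [An] (see also [ST] for curves). *Starting from a smooth convex body $K$ with positive curvature, the affine normal flow*
$$\partial_tH_{K_t}=-v_{K_t}$$
*has a unique smooth, positively curved solution on a finite interval $[0,T(K))$, and $K_t$ shrinks to a point as $t\uparrow T(K)$.*

The flow preserves inclusion and commutes with isometries. Moreover $T(\sigma K)=\sigma^pT(K)$, and a ball of radius $R$ has radius $(R^p-pt)^{1/p}$ at time $t$.

Call $K$ *symmetric* if it is invariant under permutations and sign changes of the coordinates. Such a body contains $(|K|/d)\mathbb B$. So if it is smooth and positively curved, then
$$c_d|K|^p\le T(K)\le C_d|K|^p .$$

By compactness, we can fix a finite family of smooth, positively curved, symmetric bodies, including $\mathbb B$, with the following property. Every symmetric convex body $K$ satisfies $K\subset K^+\subset(1+\eta)K$ for some dilate $K^+$ of a member of the family. We call these dilates *regular*.

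Define
$$\tau(r)^p=\frac{g\,b(r)^p}{p\,\varepsilon J\log\Gamma},\qquad I(r)=(1-\delta)\tau(r)^p,\qquad r'=re^{\ell/\varepsilon}.$$
Then $\tau(r')^p=\delta\,\tau(r)^p$, and $b(r)/\tau(r)\to0$ as $\varepsilon\to0$. Along any geometric sequence of levels with ratio $\Gamma^J$, the sum of $g\,b(\cdot)^p$ over the levels between $r$ and $r'$ is $(1+o(1))I(r)$.

Let $W_r(x)$ be the sum of $M(y)$ over the points sitting at $x$ with mark $y\in(r,r']$.

**Proposition 4.3.** *There is a constant $C_1$ such that, for any $C_0\ge1$, the following hold when $\varepsilon$ is small enough. Let $K$ be regular.*

*(i) Let $V$ be of level $r$, with $\mathbb E[V]\ge-\mathfrak c$ and $\mathfrak c\in[0,1]$. Suppose that $(V,\lambda)$ satisfies $\mathrm{Up}(K,C_0M(r))$ and that $|K|\le C_0M(r)$. Let $B\in[\frac12,3]$ satisfy $B^pI(r)\le(1-\delta/10)T(K)$. Then $(V+BW_r,\lambda+\mathfrak c)$ satisfies $\mathrm{Up}(R\mathbb B,C_1M(r'))$, with*
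$$R=c_d\big(T(K)-B^pI(r)\big)^{1/p}.$$

*(ii) Let $r''=re^{2\ell/\varepsilon}$. Let $f\geq0$ be non-decreasing on $(0,r'']$, with $f(y)/M(y)\in[1-2\eta,2]$ for $y\in[r,r'']$. Put $V^{[y]}=f(Y^{(y)})-\beta h$. Suppose that $(V^{[r]},\lambda)$ satisfies $\mathrm{Low}(H_K,C_0M(r))$ and that $T(K)\le(1+0.8\,\delta)I(r)$. Then*
$$\sup_y\ \mathbb E\log Z_{V^{[r'']},\lambda}(0,y)=\infty .$$

*Proof of (i).* Replace $(V,\lambda)$ by $(V+\mathfrak c,\lambda+\mathfrak c)$. This multiplies partition functions by at most $e$. We may thus assume $\mathbb E[V]\ge0$ and $\mathrm{Up}(K,m)$, with $m=C_dC_0M(r)$.

**Step 1. The first marks are harmless.** Fix $j$. Add to $V$ a weight $6M(y)$ for every point with mark $y\in(r,\Gamma^jr]$. Cut paths at these points as in Lemma 4.2, and split $H_K=(1-\eta)H_K+\eta H_K$. With $s=1/m$, Mecke's formula gives
$$\mathbb E[Z^s]\le e^{-s(1-\eta)H_K(y-x)}\sum_{n\ge0}C_d^{n+1}\Big(e^{6\Gamma^j}r^{-d}\int e^{-s\eta H_K(z)}\,\mathrm dz\Big)^n .$$
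The bracket is at most a constant, depending on $j$ and $C_0$, times $(b(r)/|K|)^d$. It tends to $0$ with $\varepsilon$, because $|K|\ge c_d\tau(r)$. So the new potential satisfies $\mathrm{Up}((1-\eta)K,C_dm)$.

We fix $j$ so large that $C_dm\le\Gamma^{-1/2}M(\Gamma^jr)$.

**Step 2. Following the flow.** For $0\le i<J$, let $y_{i,k}=\Gamma^{j+i+Jk}r$. Let $V^{(i)}$ be obtained from $V$ by adding:

- the weights of Step 1, for marks in $(r,y_{i,0}]$;
- the weights $\frac J{J-1}B\,b(y_{i,k})\,y$, for marks $y\in(y_{i,k},\Lambda y_{i,k}]$ and all $k\geq0$ with $y_{i,k}<r'$.

Consecutive blocks are separated by a factor $\Gamma$. So the conclusion of Lemma 4.2(i) for one block supplies its hypothesis for the next.

We apply that lemma along the flow started from $(1-\eta)K$. Up to dilation, the bodies $K_t$ with $t\le(1-\eta)T(K)$ form a compact family, since there are finitely many regular shapes. Each block advances the flow by a time at most $(1+C_d\eta)B^pg\,b(y_{i,k})^p$. The total time used is at most $(1+C_d\eta)B^pI(r)$.

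Since $\eta\ll\delta$, the remaining lifetime is at least $(T(K)-B^pI(r))/2$. The final body is symmetric, so it contains $R\mathbb B$. Thus $(V^{(i)},\lambda)$ satisfies $\mathrm{Up}(R\mathbb B,CM(r'))$, with $C$ independent of $C_0$.

**Step 3. Averaging.** Each mark in $(r,r']$ is omitted from at most one of the $V^{(i)}$. Hence $V+BW_r\le J^{-1}\sum_iV^{(i)}$, and Lemma 3.3(ii) concludes.

*Proof of (ii).* Dilate $K$ so that $T(K)=(1+0.8\,\delta)I(r)$. Choose $j$ with $C_0M(r)\le\Gamma^{-1/2}M(\Gamma^jr)$. Apply Lemma 4.2(ii) successively to the blocks $(y_{0,k},\Lambda y_{0,k}]$ below $r''$. Together they can advance the flow by a time $(1-C_d\eta)(1+\delta)I(r)$.

First follow $K_t$ until time $(1-\eta)T(K)$. At that time it lies in $\rho\mathbb B$, where $\rho=C_d\eta^{1/p}\tau$ and $\tau=\tau(r)$.

Now $\rho\mathbb B$ is contained in the ball of radius $\tau$ centered at $-(\tau-\rho)e_1$. Follow the flow of this ball until its radius is $\tau-2\rho$. This takes time at most $2\rho\tau^{p-1}=C_d\eta^{1/p}\tau^p$, which is available because $\eta^{1/p}\ll\delta$.

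We obtain $\mathrm{Low}(H,m)$, for some finite $m$, with $H(e_1)\le-\rho<0$. Letting $y\to\infty$ along the first axis proves the claim. ∎

## 5. Matching the two bounds

Let $D=C_de^\ell$, where the constant is fixed in Section 6. The angle $\vartheta$ is chosen as $c_d/D$, with $c_d$ small.

**Proposition 5.1.** *Let $U=V_r^{-\eta^2}$ and $m=C_0M(r)$, with $C_0\ge3$, and let $\sigma\in[b(r),m]$. Suppose that $(U,\lambda)$ satisfies $\mathrm{Low}(\sigma|\cdot|,m)$ and $\mathrm{Up}((\sigma/D)\mathbb B,m)$. Then there is a regular $K$, with $\sigma/D\le|K|\le C_d\sigma$, such that*

- *$(U,\lambda)$ satisfies $\mathrm{Low}(H_K,C_2M(r))$;*
- *$(V_r^{-2\eta^2},\lambda+\mathfrak c(r))$ satisfies $\mathrm{Up}((1-3\eta)K,C_2M(r))$.*

*The constant $C_2$ may depend on $C_0$, but not on $\varepsilon,r,\lambda,\sigma$.*

*Proof.* In this proof, constants may depend on $C_0$. Tile $\mathbb Z^d$ by cubes of side $\rho_0=\lceil m/\sigma\rceil$, called *cells*. We write $B'-B$ for the vector between two cells. Put $s=\eta^2/m$, so that $s\sigma\rho_0\in[\eta^2,2\eta^2]$. The hypothesis gives, for all cells,
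$$\mathbb E\big[Z_{U,\lambda}(B,B')^s\big]\le Ce^{-s\sigma|B'-B|/D}.\tag{5.1}$$

Let $k$ be a large integer, to be fixed in Step 3. Until then, constants do not depend on $k$. Set
$$\rho=k\rho_0,\qquad\rho_1=2\sqrt d\,D\rho,\qquad m_1=C'km,$$
with $C'$ large. Let $\mathcal V=\{v\in\rho_0\mathbb Z^d:0<|v|\le2\rho_1\}$. For $v\in\mathcal V$, let $\psi(v)$ be the least $q$ such that
$$\mathbb E\log Z^\Diamond_{U,\lambda}(z,z+tv)\ge-tq-m_1\qquad\text{for all }z\text{ and }t\ge0 .$$
The two hypotheses and Jensen's inequality give $\sigma|v|/D\le\psi(v)\le\sigma|v|$. Hence
$$K_0=\{\theta:\theta\cdot v\le\psi(v)\text{ for all }v\in\mathcal V\}$$
is a symmetric polytope, with $(\sigma/D)\mathbb B\subset K_0\subset\sqrt d\,\sigma\mathbb B$.

**Step 1. The lower bound.** Let $e$ be a unit vector, and let $\theta\in K_0$ maximize $\theta\cdot e$. By linear programming duality,
$$e=\sum_{i\le d}t_iv_i,\qquad t_i\ge0,\quad v_i\in\mathcal V,\quad\theta\cdot v_i=\psi(v_i).$$
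The vectors $e$ and $v_i$ are forward for $n=\theta/|\theta|$, because the cosines of their angles with $n$ are at least $1/(\sqrt dD)$. Also $\sum t_i|v_i|\le\sqrt dD$.

The chain of diamonds with increments $Rt_iv_i$ has expected score at least $-RH_{K_0}(e)-Cm_1$. For $R=Cm_1/\sigma$ with $C$ large, this is at least $-(1+\eta)RH_{K_0}(e)$. Lemma 3.4 gives $\mathrm{Low}((1+\eta)H_{K_0},Cm_1)$.

**Step 2. Crossings of a slab are costly.** Fix a non-zero $\theta\in(1-\eta)K_0$. Put $n=\theta/|\theta|$, and call $n\cdot z$ the *height* of $z$.

A *crossing* at height $a$ is a path which starts at a height in $[a,a+1)$, never goes below $a$, and stops on first reaching height at least $a+\rho$. It is *confined* if it stays within distance $\rho_1$ of the center of its initial cell.

Let $\mathcal B$ be the set of confined crossings at a given height from a cell $B$ to the cell $B+v$. We claim that
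$$\mathbb E\log Z_{U,\lambda}(\mathcal B)\le-\theta\cdot v-\frac{\eta\sigma\rho}{2D}+Cm .\tag{5.2}$$

We may assume that $\mathcal B$ is not empty. Choose $v_0\in\rho_0\mathbb Z^d$ within $\sqrt d\rho_0$ of $C_d\rho_0n$, with $C_d$ large. For large $k$, the vector $v'=v+v_0$ belongs to $\mathcal V$ and satisfies $n\cdot v'\ge\rho/2$. It is therefore forward.

Given $z$, translate $\mathcal B$ by a lattice vector so that the center of $B$ is within $\sqrt d$ of $z+v_0/2$. Keep only the paths joining the pair of endpoints with the largest partition function. They form a bridge, and the loss in $\log Z$ is at most $2d\log\rho_0\le Cm$, since $\rho_0\le2C_0r$.

Join $z$ and $z+v'$ to this bridge by two diamonds, of length at most $C\rho_0$. Their endpoints depend only on the environment in the slab of the crossings. They meet that slab in at most $C$ sites, and resampling those sites changes their log-partition functions by at most $Cm$. The chain thus has expected score at least $\mathbb E\log Z_{U,\lambda}(\mathcal B)-Cm$.

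Apply Lemma 3.4 with $R=3\rho_1$ and $q=(Cm-\mathbb E\log Z_{U,\lambda}(\mathcal B))_+$. The error term is at most $Ckm\le m_1$, so $\psi(v')\le q$. Since $\psi(v')>0$, this means
$$\psi(v')\le-\mathbb E\log Z_{U,\lambda}(\mathcal B)+Cm .$$
Finally, $\theta\cdot v'\le(1-\eta)\psi(v')$, $\psi(v')\ge\sigma\rho/(2D)$ and $|\theta\cdot v_0|\le Cm$. This proves (5.2).

**Step 3. The upper bound.** Let $U^-=V_r^{-2\eta^2}$. We show that, for all cells $B,B'$,
$$\mathbb E\big[Z_{U^-,\lambda+\mathfrak c(r)}(B,B')^s\big]\le Ce^{Ck}e^{-s\theta\cdot(B'-B)}.\tag{5.3}$$
Measure heights from the center of $B$. If $B'$ has height less than $3\rho$, then (5.3) follows from (5.1). Otherwise, let $j_*$ be the largest integer such that $B'$ has height at least $(j_*+1)\rho$.

For a path from $B$ to $B'$, let $T_j$ be the first time at which the height is at least $j\rho$. Let $T_j'$ be the last time before $T_{j+1}$ at which the height is less than $j\rho+1$. For $1\le j<j_*$, the piece $[T_j',T_{j+1}]$ is a crossing. The connecting piece $[T_j,T_j']$ changes the height by at most $1$. We cut each unconfined crossing once more, when it first leaves the ball of radius $\rho_1$.

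Sum over the cells of all the cut points, and apply Lemma 3.1 and (3.1). To a piece whose cells differ by $v$, attach the factor $e^{s\theta\cdot v}$. These factors multiply to $e^{s\theta\cdot(B'-B)}$. Summing the weighted fractional moments over the final cell of each piece gives the following bounds.

- The first and last pieces contribute at most $Ce^{Ck}$, by (5.1).
- Each connecting piece contributes at most $C$, by (5.1).
- Confined crossings contribute at most $Ck^de^{-ck}$, by (3.2) and (5.2).
- Unconfined crossings contribute at most $Ck^de^{-s\sigma\rho_1/D+s\sqrt d\,\sigma\rho}\le Ck^de^{-ck}$, by (5.1).

Fix $k$ so large that a connecting piece and a crossing together contribute at most $1$. This proves (5.3).

Optimizing over $\theta$ and using Lemma 3.3 gives $\mathrm{Up}((1-\eta)K_0,Cm)$. It remains to take a regular $K$ with $(1+\eta)K_0\subset K\subset(1+\eta)^2K_0$. ∎

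## 6. Proof of Theorem 2.1

### 6.1. Step 1. Choice of the price λ

Let $r_*=N^\zeta$, where $\zeta\in[0.9,1]$ will be chosen later. Put
$$M_*=M(r_*),\qquad s_*=\eta^2/M_*,\qquad V_*=V_{r_*}^{-2\eta^2}.$$
Let $\mathcal A_z$ be the set of $N$-step paths from $0$ to $z$. Define $\lambda=\lambda_N$ by
$$\sum_z\mathbb E\big[Z_{V_*+\mathfrak c(r_*),\lambda}(\mathcal A_z)^{s_*}\big]=\tfrac12 .$$

Cut paths every $N$ steps and apply Lemma 3.1. This gives $\sum_y\mathbb E[Z_{V_*,\lambda}(0,y)^{s_*}]<\infty$, and hence
$$\sup_y\ \mathbb E\log Z_{V_*,\lambda}(0,y)<\infty .\tag{6.1}$$

On the other hand, the sum defining $\lambda$ has at most $(2N+1)^d$ terms, and $N\mathfrak c(r_*)\le M_*$. Since $V_{r_*}^0\le\beta(\omega-h)$, inequality (3.2) gives
$$\mathbb E\big[(e^{-\lambda N}Z_N)^{-s_*}\big]\le CN^d .$$
Therefore, with high probability (w.h.p.) as $N\to\infty$,
$$\log Z_N\ge\lambda N-M_*(\log N)^2 .\tag{6.2}$$

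We need two bounds on $\lambda$.

*Upper bound.* By [CGGK], if $\mathbb E[\omega_0^{d'}]<\infty$ for some $d'>d$, then the maximal weight of a connected set of $N$ sites containing $0$ is almost surely $O(N)$. So $\log Z_N=O(N)$. By (6.2), $\lambda$ is bounded in $N$, by a constant depending on the law.

*Lower bound.* Let $\lambda'=c_d\tau(1/\varepsilon)$, with $c_d$ small. This is of order $\varepsilon^{-1/p}\ll M(1/\varepsilon)$. Let $f$ be the function for which $V_*=f(Y^{(r_*)})-\beta h$. By (3.3), Proposition 4.3(ii) applies at level $1/\varepsilon$ with price $\lambda'$. Comparing with (6.1) gives
$$\lambda\ge c_d\,\tau(1/\varepsilon)\ge c\,\varepsilon^{-1/p}.\tag{6.3}$$

Define $r_0$ by $M(r_0)=\lambda/20$. It is large when $\varepsilon$ is small. Let $r_k=r_0e^{k\ell/\varepsilon}$, and let $n$ be the largest index with $r_n\le r_*$. We write $M_k,\tau_k,I_k,\mathfrak c_k,W_k,V_k^a$ for the quantities at level $r_k$. By (6.3), $\tau_0\le C_d\lambda$.

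### 6.2. Step 2. Induction on scales

Let $t_-=\delta/10$ and $t_+=C_d\delta\le1/2$, with $C_d$ large. Set
$$\Delta_k^-=\frac\lambda2\Big(\frac{t_-}2\Big)^k,\qquad\Delta_k^+=(\lambda+24\tau_0)(2t_+)^k .$$
For small $\varepsilon$, we have $\mathfrak c_k\le\Delta_{k+1}^\pm/2$ for all $k$.

**Proposition 6.1.** *There is a constant $C_0$ such that, for $0\le k\le n-1$, there is $R_k\in[b(r_k),5M_k]$ with the following properties.*

*(a) $(V_k^{-\eta^2},\lambda)$ satisfies $\mathrm{Low}(DR_k|\cdot|,C_0M_k)$.*

*(b) $(V_k^\eta,\lambda-\Delta_k^-)$ satisfies $\mathrm{Up}(R_k\mathbb B,C_0M_k)$.*

*(c) $(V_k^\eta,\lambda+\Delta_k^+)$ satisfies $\mathrm{Up}(\max(R_k,12\tau_k)\mathbb B,C_0M_k)$.*

*Proof.* For $k=0$, take $R_0=\lambda/4$. Then (a) follows from (3.3). For $\lambda'\ge\lambda/2$ we have $V_0^\eta\le3M_0\le0.3\lambda'$, so that
$$Z_{V_0^\eta,\lambda'}(x,y)\le2e^{\lambda'}e^{-\lambda'|y-x|/2}.$$
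Lemma 3.3 gives (b) and (c).

Assume the statement for some $k\le n-2$. By (a) and (b), Proposition 5.1 applies with $\sigma=DR_k$. It provides a regular body $K$, with $R_k\le|K|\le C_dDR_k$.

Since $2M_k\le M_*$, we have $V_k^{-\eta^2}\le f(Y^{(r_k)})-\beta h$. So (6.1) and Proposition 4.3(ii) force $T(K)>(1+0.8\,\delta)I_k$. The body $K^-=(1-3\eta)K$ thus satisfies
$$T(K^-)\ge(1+0.7\,\delta)I_k ,\tag{6.4}$$
and $(V_k^{-2\eta^2},\lambda+\mathfrak c_k)$ satisfies $\mathrm{Up}(K^-,C_2M_k)$.

Put $R_{k+1}=|K|/D$. Then (a) holds at $k+1$, because $V_k^{-\eta^2}\le V_{k+1}^{-\eta^2}$ and $C_2M_k\le M_{k+1}$. The bounds on $R_{k+1}$ follow from (6.4) and $R_{k+1}\le C_dR_k$.

For $t\in\{t_-,t_+\}$, we have the pointwise inequality
$$V_{k+1}^\eta\le(1-t)V_k^{-2\eta^2}+tV_k^\eta+(1+C_d\eta)W_k .\tag{6.5}$$
At a site with no mark in $(r_k,r_{k+1}]$, it follows from $\eta/M_{k+1}\le(t\eta-2\eta^2)/M_k$. At any other site, $V_{k+1}^\eta+\beta h\le(1+C_d\eta)W_k$.

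*Proof of (b) at $k+1$.* Take $t=t_-$ and $B=(1+C_d\eta)/(1-t)$. Then $B^p\le1+0.3\,\delta$, so (6.4) gives $B^pI_k\le(1-\delta/5)T(K^-)$. By Proposition 4.3(i), the pair
$$(V_k^{-2\eta^2}+BW_k,\ \lambda+2\mathfrak c_k)$$
satisfies $\mathrm{Up}$ for a ball of radius $c_de^{-\ell}|K|$. This radius is at least $2R_{k+1}$, by our choice of $D$.

Using Lemma 3.3(ii), take the convex combination of this pair, with weight $1-t$, and the pair in (b), with weight $t$. By (6.5), the resulting potential dominates $V_{k+1}^\eta$. The resulting price is at most $\lambda+2\mathfrak c_k-t\Delta_k^-\le\lambda-\Delta_{k+1}^-$.

*Proof of (c) at $k+1$.* If $R_{k+1}\ge12\tau_{k+1}$, then (c) follows from (b). Otherwise $R_k\le|K|\le C\tau_k$. Take $t=t_+$, and apply Proposition 4.3(i) twice.

- With $B=1-t$, the pair $(V_k^{-2\eta^2}+(1-t)W_k,\ \lambda+2\mathfrak c_k)$ satisfies $\mathrm{Up}$ for a ball of radius $c_dt^{1/p}\tau_k$. This is at least $24\tau_{k+1}$, by our choice of $t_+$.
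- With $B=3$, starting from (c), the pair $(V_k^\eta+3W_k,\ \lambda+\Delta_k^++\mathfrak c_k)$ satisfies $\mathrm{Up}$ for a ball of radius comparable to $\tau_k$. Here we use $T(12\tau_k\mathbb B)\ge2\cdot3^pI_k$.

Combine these pairs with weights $1-t$ and $t$. Since $(1-t)^2+3t\ge1+C_d\eta$, the resulting potential dominates $V_{k+1}^\eta$, by (6.5). The resulting price is at most $\lambda+\Delta_{k+1}^+$.

In both combinations, the ratios of the radii are bounded in terms of $d$ and $\ell$. The parameter $m$ obtained is therefore at most $CC_1M_{k+1}$, where $CC_1$ does not depend on $C_0$. We can thus fix $C_0$ once and for all, and then take $\varepsilon$ small. ∎

From now on the law of $\omega$ is fixed, and constants may depend on it. Take $k=n-1$, so that $r_k\asymp r_*$. Recall that $\delta^k=(r_k/r_0)^{-p\varepsilon}$. If $\ell$ was chosen large enough in terms of $d$ and $\kappa$, then
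$$\Delta_k^-\ge c\,r_*^{-(p+\kappa/4)\varepsilon},\qquad\Delta_k^+\le C\,r_*^{-(p-\kappa/4)\varepsilon}.\tag{6.6}$$

### 6.3. Step 3. Transversal fluctuations are at least $N^{\xi_-}$

Choose $\zeta=1-(p-1+\kappa/2)\varepsilon$, which is larger than $\xi_-$. W.h.p., no mark larger than $r_k$ sits in $B(0,N^{\xi_-})$. In that ball we then have $\beta(\omega-h)\le V_k^\eta$.

Sum (b) over the possible endpoints and apply Markov's inequality. This gives, w.h.p.,
$$\log Z_N\big(D_N\le N^{\xi_-}\big)\le(\lambda-\Delta_k^-)N+M_*(\log N)^2 .$$
We have $\zeta\,(1+(p-1+\kappa/4)\varepsilon)<1$. By (6.6), it follows that $\Delta_k^-N\ge M_*N^c$. Comparing with (6.2) shows that $\mathbf P^{\omega,h}_{N,\beta}(D_N\le N^{\xi_-})\to0$ in probability.

### 6.4. Step 4. Transversal fluctuations are at most $N^{\xi_+}$

Now choose $\zeta=1-(p-1-\kappa/2)\varepsilon$, which is smaller than $\xi_+$. For small $\varepsilon$ we have $\zeta\,(1+(p-1-\kappa/4)\varepsilon)>1$. So $\Delta_k^+N\le CM_*$, by (6.6).

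For $j\ge k$, set
$$R_j'=\max(R_k,12\tau_k)\,e^{-\ell(j-k)/2}\ \ge\ 12\tau_j .$$
We have $V_{j+1}^0\le V_j^0+2W_j$. Proposition 4.3(i) with $B=2$ turns a ball of radius $R_j'$ into one of radius at least $c_dR_j'\ge R_{j+1}'$. Starting from (c) and iterating, we find that
$$(V_j^0,\ \lambda+\Delta_k^++2\mathfrak c_k)\quad\text{satisfies}\quad\mathrm{Up}(R_j'\mathbb B,CM_j)\qquad\text{for all }j\ge k.\tag{6.7}$$

Consider the radii $R=2^iN^{\xi_+}\le N$, $i\ge0$. For each of them, let $j$ be the least index with $r_j\ge R\log N$. With probability $1-O((\log N)^{1-d})$, for all these $R$, no mark larger than $r_j$ sits in $B(0,2R)$.

Cut a path with $R<D_N\le2R$ when it first leaves $B(0,R)$. By Lemma 3.1, (6.7) and Markov's inequality, w.h.p. and simultaneously for all these $R$,
$$\log Z_N(R<D_N\le2R)\le\lambda N+CM_*-R_j'R+M_j(\log N)^2 .$$
Here we used $(\Delta_k^++3\mathfrak c_k)N\le CM_*$. Moreover,
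$$R_j'R\ \ge\ \frac{c\,M_j}{\log N}\Big(\frac{r_j}{r_*}\Big)^{\varepsilon/2}\ \ge\ M_jN^c ,$$
because $r_j/r_*\ge N^{\xi_+-\zeta}$. Summing over $R$ and comparing with (6.2) proves that $\mathbf P^{\omega,h}_{N,\beta}(D_N>N^{\xi_+})\to0$ in probability. This completes the proof of part 1.

For part 2, apply (6.7) with the index $j$ associated with $R=N^{\xi_+}$. W.h.p.,
$$\log Z_N\big(D_N\le N^{\xi_+}\big)\le\lambda N+CM_j(\log N)^2,\qquad M_j\le CN^{\xi_+(1-\varepsilon)}\log N .$$
The remaining paths are negligible, and (6.2) gives the lower bound. Since $\xi_+(1-\varepsilon)=1-(p-\kappa)\varepsilon+O(\varepsilon^2)$ and $\kappa$ is arbitrary, part 2 follows with $f_N=\lambda_NN$. ∎

## Appendix A. Two inequalities for the environment

By monotone convergence, it suffices to treat finite sums.

*Proof of Lemma 3.1.* Assume first that $\mathbb E[V]\ge0$. Let $V^1,\dots,V^n$ be independent copies of $V$. We show that, for finite sets $S_i^j$ and coefficients $c_i>0$,
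$$\mathbb E\Big[\Big(\sum_ic_i\,e^{V(S_i^1\cup\dots\cup S_i^n)}\Big)^s\Big]\le\mathbb E\Big[\Big(\sum_ic_i\,e^{\sum_jV^j(S_i^j)}\Big)^s\Big].\tag{A.1}$$
We pass from the left side to the right side one site at a time. At a given site, with everything else fixed, we must compare
$$a+a'e^{v}\qquad\text{with}\qquad a+\sum_{\mathcal J}a_{\mathcal J}\,e^{\sum_{j\in\mathcal J}v_j}.$$
Here $\mathcal J$ runs over the non-empty subsets of $\{1,\dots,n\}$, and $a'=\sum_{\mathcal J}a_{\mathcal J}$.

By concavity, the $s$-th power of the second expression is at least
$$\sum_{\mathcal J}\frac{a_{\mathcal J}}{a'}\Big(a+a'e^{\sum_{j\in\mathcal J}v_j}\Big)^s .$$
The function $t\mapsto(a+a'e^t)^s$ is convex and increasing, and $\mathbb E[v_j]\ge0$. By Jensen's inequality, each of these $s$-th powers has expectation at least $\mathbb E[(a+a'e^v)^s]$. This proves (A.1), and hence the lemma for $\mathfrak c=0$.

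In general, apply this case to $V+\mathfrak c$, and note that
$$Z_{V,\lambda+\mathfrak c}\le Z_{V+\mathfrak c,\lambda+\mathfrak c}\le e^{\mathfrak c}Z_{V,\lambda}.\qquad∎$$

*Proof of Lemma 3.2.* Let $G$ be convex, non-decreasing and $1$-Lipschitz on $[0,\infty)$, with $G(0)=0$. Let $v\ge0$ be a random variable. Since $0\le G(v)\le v$, convexity gives
$$\frac1s\log\mathbb E\,e^{sG(v)}\le\mathbb E\Big[G(v)\,\frac{e^{sv}-1}{sv}\Big]\le\mathbb E\,G\Big(\frac{e^{sv}-1}s\Big),$$
$$-\frac1s\log\mathbb E\,e^{-sG(v)}\ge\mathbb E\Big[G(v)\,\frac{1-e^{-sv}}{sv}\Big]\ge\mathbb E\,G\Big(\frac{1-e^{-sv}}s\Big).$$
The function $\log Z$ is convex, non-decreasing and $1$-Lipschitz in each coordinate. These properties are preserved by integrating out other coordinates. We may therefore apply either inequality to one coordinate after another.

To conclude, use $e^t-1\le t+t^2$ and $1-e^{-t}\ge t-t^2$ on $[0,1]$. ∎

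**Remark A.1.** Inequality (A.1) and Lemma 3.2 also hold with sums replaced by maxima. To see this, multiply the potential and the numbers $\log c_i$ by $n'$, divide $s$ by $n'$, and let $n'\to\infty$.

They then extend to the Poisson maxima of Appendix B. Restrict to a bounded region, round the points to a grid, and let the mesh tend to $0$. Empty grid sites play no role, because $\mathrm{Ent}$ is subadditive. Finally, let the region increase.

## Appendix B. Proof of Lemma 4.1

Let $F(t,\mathbf y)$ be the maximum of $\sum w_i-\sum\mathrm{Ent}(z_i-z_{i-1})$ over time-increasing sequences going from $0$ to $(t,\mathbf y)$ through points of $\Pi$. Let $a(t)=\mathbb E[F(t,0)]$. By shear invariance,
$$\mathbb E[F(t,\mathbf y)]=a(t)-\mathrm{Ent}(t,\mathbf y).$$

Mecke's formula gives $\mathbb E[e^{F(t,0)}]\le\sum_n(C_de^\Lambda t^{(d+1)/2})^n/n!$, so $a$ is finite. It is superadditive, and $a(1)\ge c_d$. It is also continuous. Indeed, a volume-preserving rescaling turns a change of $t$ into a change of the coefficient of $\mathrm{Ent}$, and the expected maximum is convex in that coefficient.

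Choose $T$ with $a(T)=\Lambda\Gamma^{1/2}$, and let
$$g=\sup_{t\le T}\frac{a(t)}t\ \ge\ c_d .$$
By superadditivity, the supremum is attained at some $t_0\in[T/2,T]$. Thus $gT\ge\Lambda\Gamma^{1/2}$, and $gt_0$ lies in the stated interval. Part (i) follows by monotone convergence as $A\to\infty$.

For part (ii), let $s=1/(\Lambda\Gamma^{1/4})$. Let $F'$ be defined like $F$, with weights $w/(1+\eta)$. These are at most $w-sw^2$. By Lemma 3.2 and Remark A.1,
$$\mathbb E\big[e^{sF'(t,\mathbf y)}\big]\le e^{s(gt-\mathrm{Ent}(t,\mathbf y))}\qquad(t\le T).\tag{B.1}$$

Call an increment *flat* if $t>0$ and $|\mathbf y/t|^2/2\le A+(1+\eta)g$, and *steep* otherwise. For flat increments, $H_P(t,\mathbf y)=(1+\eta)gt+\mathrm{Ent}(t,\mathbf y)$. As $A\to\infty$, dominated convergence gives
$$\iota_A:=e\int_{\text{steep}}e^{-sH_P(z)}\,\mathrm dz\longrightarrow0 .$$
We also set
$$\iota=e\int_{t>0}e^{-s(\eta gt/2+\mathrm{Ent}(t,\mathbf y))}\,\mathrm dt\,\mathrm d\mathbf y=C_d\,s^{-d}(\eta g)^{-(d+1)/2}\le\Gamma^C .$$

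Decompose a sequence in the definition of $X$ as follows. Take its longest initial run of flat increments with total duration at most $T$, which may be empty. Then take one more increment, and repeat. The additional increment is either steep or brings the duration above $T$. The decomposition ends with a run.

Sum over the cut points by Mecke's formula. Each of them contributes a factor at most $e^{s\Lambda}\le e$. Different runs use disjoint sets of points, so (A.1) and Remark A.1 allow us to treat them as independent.

By (B.1), the final run contributes at most $1+\iota$. A run followed by one more increment contributes at most
$$(1+\iota)\big(\iota_A+\iota\,e^{-s\eta gT/2}\big).$$
Since $sgT\ge\Gamma^{1/4}$, this is at most $1/2$ if we take first $\Gamma$ and then $A$ large. Summing the geometric series gives $\mathbb E[e^{sX}]\le2(1+\iota)\le\Gamma^C$. ∎
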